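\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Bes}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Regularisation by fractional noise in dimension one:\\
a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Anzeletti, Richard and
Tanr\'e on the scalar equation $dX_t=b(X_t)dt+dB_t$, driven by a fractional
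Brownian motion with Hurst parameter $H\le1/2$. The first theorem provides
weak solutions when $b$ is a nonnegative measure. The second provides strong
existence, pathwise uniqueness and convergence of smooth approximations when
$H<1/2$, $b\in\Bes^\beta_{p,\infty}$ and $\beta-1/p\ge1-1/(2H)$.

No stochastic sewing lemma is used. Both proofs start from one estimate,
obtained from It\^o's formula. For the second theorem, we trap any solution
between the classical solutions with drifts $g-\eps$ and $g+\eps$, where $g$
is a smooth approximation of $b$. By the Cameron--Martin formula, the mean gap
between these barriers is $O(\eps)$, uniformly in $g$. The critical case
requires no separate argument.
\end{abstract}

\section{Introduction}

This paper concerns the scalar equation
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+dB_t,
\end{equation}
where $B$ is a fractional Brownian motion (fBm) with Hurst parameter $H\le1/2$
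and $b$ lies in a Besov space $\Bes^\beta_p=\Bes^\beta_{p,\infty}(\R)$,
possibly of negative order. The model case $b=a\delta_0$ defines the skew
fractional Brownian motion.

Nualart and Ouknine \cite{NO} treated irregular functions $b$ by Girsanov's
theorem. Catellier and Gubinelli \cite{CG} reached distributions, under the
strict inequality $\beta-\frac1p>1-\frac1{2H}$. Anzeletti, Richard and Tanr\'e
then proved two main theorems. The first \cite[Theorem 2.5]{ART} gives weak
solutions for nonnegative measures, including all finite ones if
$H<\sqrt2-1$. It rests on nonlinear Young integration in $p$-variation, on the
space-time regularity of the local time of $B$, and on a version of L\^e's
stochastic sewing lemma \cite{Le} with random controls. The second
\cite[Theorem 2.10]{ART} gives strong well-posedness up to and including the
critical line $\beta-\frac1p=1-\frac1{2H}$. Following Athreya, Butkovsky, L\^e
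and Mytnik \cite{ABLM}, its proof combines stochastic sewing, a further sewing
lemma for critical exponents, a logarithmic Gronwall argument in the manner of
Davie \cite{Davie}, tightness, and the Gy\"ongy--Krylov lemma.

Both theorems have since been extended. Anzeletti \cite{Anz} and Butkovsky,
L\^e and Mytnik \cite{BLM} obtained weak existence for finite measures and all
$H<1/2$, by stochastic sewing with random controls. Gouden\`ege, Haress and
Richard \cite{GHR} carried the second theorem to higher dimensions. In
dimension one, strong well-posedness beyond the critical line is proven in
\cite{BLM} for measures, and by Butkovsky and Mytnik \cite{BM} for
distributions. The latter work starts from a weak existence theorem, proves
uniqueness in law by a generalised coupling and stochastic sewing, and then
adds a comparison principle for distributional drifts. The proofs in
\cite{Anz} and \cite{BM} are the closest to ours that we know of.

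Our aim is to simplify the proofs, and we claim no new range of
well-posedness. We prove every assertion of the two theorems of \cite{ART}.
From outside we use only textbook facts: It\^o calculus, Kolmogorov's
criterion, the Cameron--Martin formula, the Volterra representation of the fBm
and basic properties of Besov spaces.

The main simplification concerns the second theorem. On the critical line, the
Lipschitz estimate for the averaged drift $x\mapsto\int_s^tb(B_r+x)\,dr$ is
borderline, which makes Gronwall arguments delicate. We use no Gronwall
argument. Let $g$ be a smooth approximation of $b$, and consider the classical
solutions with drifts $g\pm\eps$. A solution of \eqref{eq:sde} is unlikely to
cross these two barriers. Indeed, when it is close to one of them, a time step
of length $\tau$ moves the barrier away by $\eps\tau$, up to an error
$o(\tau)$. This only needs a H\"older estimate on the averaged drift, and there
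is room to spare. On the other hand, both barriers solve the \emph{same}
equation, with drift $g$, driven by the noises $B_t\pm\eps t$. These noises
have nearly the same law, so the barriers have nearly the same mean. Being
ordered, they are close in $L^1$. Strong existence, uniqueness and convergence
of approximations follow together, without compactness and without a prior
theory of weak solutions.

The H\"older estimate comes from Lemma~\ref{lem:main}, which is a single
application of It\^o's formula. The same lemma gives the first theorem, by the
usual tightness argument.

Several ingredients are borrowed. Estimates like Lemma~\ref{lem:main} were
obtained by stochastic sewing in \cite{Le,ABLM,ART,Anz}, and their use for
nonnegative drifts follows \cite[Proposition 5.3]{ART} and \cite{Anz}.
Expanding along the martingale $u\mapsto\EE[B_r\mid\mathcal F_u]$ is a known
device, see Viens and Zhang \cite{VZ} and the It\^o--Tanaka formula of Coutin,
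Duboscq and R\'eveillac \cite{CDR}. The Fourier transform of the occupation
measure is used as in \cite{CG}. The dyadic sum in Lemma~\ref{lem:freeze} is
the one behind Young's integral and deterministic sewing \cite{Gub}. Strict
sub- and supersolutions of scalar ODEs go back to Peano and Perron. Order
arguments have been combined with Girsanov's theorem before, for instance in
\cite{AL,BM}, and S\"onmez and Mishura \cite{SM} use another squeezing argument
for the sign drift. We have not seen the barriers $g\pm\eps$ and a
deterministic shift of the noise used for distributional drifts.

\paragraph{Structure of the paper.}
Section~\ref{sec:main} contains the statements and Section~\ref{sec:ito} the
basic estimate. Weak existence is proven in Section~\ref{sec:weak}, and strong
well-posedness in Sections~\ref{sec:reg} and \ref{sec:strong}. Two short
appendices collect what we need on Besov spaces and on the fBm.

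\subsection{Notations and definitions}

We fix $T>0$ and $X_0\in\R$. All times lie in $[0,T]$.
\begin{itemize}[itemsep=1pt]
\item Filtrations $\FF=(\mathcal F_t)$ satisfy the usual conditions, and
$\FF^B$ is the one generated by $B$.
\item We write $\|Y\|_m=\EE[|Y|^m]^{1/m}$ and
$\|Y\|_{m|s}=\EE[|Y|^m\mid\mathcal F_s]^{1/m}$, with $m$ finite.
\item For a process $\psi$ we set $\psi_{s,t}=\psi_t-\psi_s$ and
$[\psi]_{\kappa,m}=\sup_{s<t}(t-s)^{-\kappa}\|\psi_{s,t}\|_m$. When $\psi_0$ is
deterministic, $\psi\in\mathcal C^\kappa_{[0,T]}(L^m)$ means
$[\psi]_{\kappa,m}<\infty$.
\item We abbreviate $|f|_\gamma=\|f\|_{\Bes^\gamma_\infty}$ and
$\langle\xi\rangle=1+|\xi|$. The operator $G_v$ is convolution with the
centred Gaussian density of variance $v$.
\item Constants $c,C$ may depend on $H$, $T$, the exponents in use and an upper
bound on the Besov norms of the drifts. They do not depend otherwise on the
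drifts or on the solutions.
\end{itemize}
We use Kolmogorov's criterion in the following form. If $\psi$ is continuous
and $\kappa m>1$, then
\begin{equation}\label{eq:kolm}
\Big\|\sup_{r\in[s,t]}|\psi_{s,r}|\Big\|_m\le C[\psi]_{\kappa,m}(t-s)^\kappa .
\end{equation}
Moreover, a family of such processes with a fixed initial value and bounded
seminorms is tight in $\mathcal C([0,T])$.

\section{Main results}\label{sec:main}

\subsection{Definitions of solution}

We use the notions of solution of \cite{ART}. The process $B$ is an
\emph{$\FF$-fBm} if
\begin{equation}\label{eq:volterra}
B_t=\int_0^tk(t,u)\,dW_u
\end{equation}
for an $\FF$-Brownian motion $W$, where $k$ is the usual kernel, recalled in
Appendix~\ref{app:fbm}. Every fBm $B$ is an $\FF^B$-fBm.

An \emph{approximating sequence} for $b\in\Bes^\beta_p$ is a sequence $(b^n)$ of
smooth bounded functions which is bounded in $\Bes^\beta_p$ and tends to $b$ in
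$\Bes^{\beta'}_p$ for all $\beta'<\beta$. An example is $b^n=G_{1/n}b$.

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{eq:sde} consists of a filtered probability
space, an $\FF$-fBm $B$ and an adapted process $X=X_0+K+B$ such that, for every
approximating sequence,
\begin{equation}\label{eq:def}
\sup_{t\le T}\Big|\int_0^tb^n(X_r)\,dr-K_t\Big|\longrightarrow0
\end{equation}
in probability. In particular $K$ is continuous. The solution is \emph{strong}
if $X$ is $\FF^B$-adapted. \emph{Pathwise uniqueness} holds in a class of
solutions if any two of them that share the filtered space, $B$ and $X_0$ are
indistinguishable.
\end{definition}

\subsection{Existence and uniqueness results}

\begin{theorem}\label{thm:weak}
Let $H\le\frac12$, $p\in[1,\infty]$ and $\beta>1-\frac1{2H}$. Let
$b\in\Bes^\beta_p$ be a nonnegative measure.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
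\item Equation \eqref{eq:sde} has a weak solution $X$ such that, almost
surely, \eqref{eq:def} holds for all approximating sequences.
\item We have $X-B\in\mathcal C^\kappa_{[0,T]}(L^m)$ for all $m\ge2$ and all
$\kappa\in(0,1)$ with $\kappa\le1+H(\beta-\frac1p)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:strong}
Let $H<\frac12$, $p\in[1,\infty]$, $\beta-\frac1p\ge1-\frac1{2H}$ and
$b\in\Bes^\beta_p$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Equation \eqref{eq:sde} has a strong solution $X$ with
$X-B\in\mathcal C^{1/2+H}_{[0,T]}(L^m)$ for all $m\ge2$.
\item Pathwise uniqueness holds among weak solutions $Y$ with
$Y-B\in\mathcal C^{1/2+H}_{[0,T]}(L^2)$.
\item For every approximating sequence, the classical solutions $X^n$ with
drift $b^n$ satisfy $\EE\sup_{t\le T}|X^n_t-X_t|\to0$.
\item If $b$ is a nonnegative measure, pathwise uniqueness holds among all weak
solutions.
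\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 2.5 of \cite{ART} assumes one of the following:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $H\ge\frac13$ and $\beta>1+\frac H2-\frac1{2H}$;
\item $H<\frac13$ and $\beta>2H-1$;
\item $p\ge2$ and $\beta>1-\frac1{2H}$.
\end{enumerate}
Since $2H-1\ge\frac{2H-1}{2H}$, each of these implies $\beta>1-\frac1{2H}$, so
Theorem~\ref{thm:weak} contains that result. Theorem~\ref{thm:strong} contains
\cite[Theorem 2.10]{ART}, where $\beta>1-\frac1{2H}$ is assumed in addition and
the convergence in (c) is in probability.

Nonpositive measures are handled by changing $(X,B)$ into $(-X,-B)$. Finite
measures belong to $\Bes^0_1$. For $b=a\delta_0$ we thus obtain weak existence
when $H<1/2$ and strong well-posedness when $H\le1/4$.
\end{remark}

\subsection{Organisation of the proofs}

We work with $\psi=X-B$. Given a drift $f$ in a Besov space, we call
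\emph{$f$-solution} any continuous adapted process $\psi$ such that, for
each $t$,
\begin{equation}\label{eq:fsol}
\psi_t=X_0+\lim_{n\to\infty}\int_0^tG_{1/n}f(B_r+\psi_r)\,dr
\quad\text{in probability.}
\end{equation}
This covers the two cases that we need. If $X$ is a weak solution of
\eqref{eq:sde}, then $X-B$ is a $b$-solution. If $g$ is smooth and bounded, the
ODE $\dot\psi_t=g(B_t+\psi_t)$, $\psi_0=X_0$, has a unique solution. We denote
it by $\psi^g$. It is $\FF^B$-adapted, and it is a $g$-solution.

Lemma~\ref{lem:main} bounds $\int f(B_r+\psi_r)\,dr$ for nondecreasing $\psi$.
In this form it gives Theorem~\ref{thm:weak}, and it reduces part (d) of
Theorem~\ref{thm:strong} to part (b). Parts (a)--(c) only use the case
$\psi=0$. They are consequences of one stability estimate,
Proposition~\ref{prop:stab}.

\section{Regularising property of the fBm}\label{sec:ito}

If $H\le\frac12$ and $\gamma>-\frac1{2H}$, then $1+H\gamma>\frac12$ and
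$1+H\gamma-H>0$. We use these two inequalities repeatedly.

\begin{lemma}\label{lem:main}
Let $H\le\frac12$, $\gamma\in(-\frac1{2H},0)$ and $m\ge2$. There is $C$ such
that, for every bounded continuous $f$, every continuous nondecreasing adapted
$\psi$ and all $s<t$,
\[
\bigg\|\Big(\Big|\int_s^tf(B_r+\psi_r)\,dr\Big|
-C|f|_\gamma(t-s)^{1+H\gamma-H}\,\psi_{s,t}\Big)_+\bigg\|_{m|s}
\le C|f|_\gamma(t-s)^{1+H\gamma}.
\]
\end{lemma}

\begin{proof}
By homogeneity, it suffices to assume $|f|_\gamma\le1$ and to prove the bound
with $1$ in place of $|f|_\gamma$. Replacing $f$ by $G_{1/n}f$ and letting
$n\to\infty$, we may also assume that $f$ has bounded derivatives of all orders.
For $s\le u\le r\le t$, set
\[
Y^r_u=\int_0^uk(r,z)\,dW_z+\psi_u,\qquad
v(u,r)=\int_u^rk(r,z)^2\,dz,\qquad
a(u,r)=(G_{v(u,r)}f)'(Y^r_u).
\]
Fix $r$ and apply It\^o's formula to $u\mapsto G_{v(u,r)}f(Y^r_u)$ on $[s,r]$.
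We have $d_uv(u,r)=-d\langle Y^r\rangle_u$ and
$\partial_vG_vf=\frac12(G_vf)''$, so the second order terms cancel:
\[
f(B_r+\psi_r)=G_{v(s,r)}f(Y^r_s)+\int_s^ra(u,r)\,d\psi_u
+\int_s^ra(u,r)k(r,u)\,dW_u .
\]
Now integrate in $r$. The stochastic Fubini theorem applies because $a$ is
bounded and $k$ is square integrable. With
$\Sigma_u=\int_u^ta(u,r)k(r,u)\,dr$, we get
\begin{equation}\label{eq:ito}
\int_s^tf(B_r+\psi_r)\,dr=\int_s^tG_{v(s,r)}f(Y^r_s)\,dr
+\int_s^t\!\int_u^ta(u,r)\,dr\,d\psi_u+\int_s^t\Sigma_u\,dW_u .
\end{equation}

The kernel bound \eqref{eq:kernel} gives $v(u,r)\ge c(r-u)^{2H}$, and
$v(u,r)\le\EE B_r^2\le T^{2H}$. Hence the heat estimate \eqref{eq:heat} yields
\[
|G_{v(s,r)}f(Y^r_s)|\le C(r-s)^{H\gamma},\qquad
|a(u,r)|\le C(r-u)^{H\gamma-H}.
\]
Write $\tau=t-s$. In absolute value, the first term on the right of
\eqref{eq:ito} is at most $C\tau^{1+H\gamma}$, and the second is at most
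$C\tau^{1+H\gamma-H}\psi_{s,t}$. For the third, \eqref{eq:kernel} gives
\begin{align*}
|\Sigma_u|&\le C\int_u^t(r-u)^{H\gamma-H}
\big((r-u)^{H-\frac12}+u^{H-\frac12}\big)\,dr\\
&\le C\tau^{\frac12+H\gamma}+C\tau^{1+H\gamma-H}(u-s)^{H-\frac12}.
\end{align*}
Thus $\int_s^t\Sigma_u^2\,du\le C\tau^{2+2H\gamma}$. The conditional
Burkholder--Davis--Gundy inequality concludes the proof.
\end{proof}

\section{Existence of weak solutions for measures}\label{sec:weak}

\begin{lemma}\label{lem:measure}
Let $H\le\frac12$, $\gamma\in(-\frac1{2H},0)$ and $m\ge2$. Let $f$ be a
nonnegative measure with $|f|_\gamma\le M$. Then every $f$-solution $\psi$ is
nondecreasing and satisfies $[\psi]_{1+H\gamma,m}\le C$.
\end{lemma}

\begin{proof}
Monotonicity follows from \eqref{eq:fsol}, as $G_{1/n}f\ge0$. Let $t-s$ be so
small that $CM(t-s)^{1+H\gamma-H}\le\frac12$, with $C$ from
Lemma~\ref{lem:main}. Then
\[
\Big\|\Big(\int_s^tG_{1/n}f(B_r+\psi_r)\,dr-\tfrac12\psi_{s,t}\Big)_+\Big\|_m
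\le CM(t-s)^{1+H\gamma}.
\]
By Fatou's lemma, $\frac12\|\psi_{s,t}\|_m$ obeys the same bound. A longer
interval is a union of boundedly many such intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Since $\beta-\frac1p>-\frac1{2H}$, part (b) holds for every weak solution, by
Lemma~\ref{lem:measure} and the embedding \eqref{eq:embed}. To prove (a), choose
$\gamma\in(-\frac1{2H},0)$ and $\beta'$ with $1+\gamma<\beta'<\beta$. By
\eqref{eq:embed}, every approximating sequence satisfies $|b^n-b|_\gamma\to0$.

\emph{Step 1: construction.}
Let $g^n=G_{1/n}b$ and $\psi^n=\psi^{g^n}$. By Lemma~\ref{lem:measure},
$[\psi^n]_{1+H\gamma,2}\le C$. Hence $(\psi^n,B,W)$ converges in law along a
subsequence, to a triple that we denote by $(\psi,B,W)$. The process $\psi$ is
nondecreasing, and $[\psi]_{1+H\gamma,2}\le C$. The independence of $W_{s,t}$
from the triple up to time $s$ passes to the limit. So $W$ is a Brownian motion
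in the augmented filtration of the limit triple. The law of $(B,W)$ is
unchanged, so \eqref{eq:volterra} still holds.

For $\varphi=\psi^n$ or $\varphi=\psi$, and $f$ bounded and continuous,
Lemma~\ref{lem:main} gives
$\|\int_s^tf(B_r+\varphi_r)\,dr\|_2\le C|f|_\gamma(t-s)^{1+H\gamma}$. By
\eqref{eq:kolm},
\begin{equation}\label{eq:krylov1}
\EE\sup_{t\le T}\Big|\int_0^tf(B_r+\varphi_r)\,dr\Big|\le C|f|_\gamma .
\end{equation}
Take $\varphi=\psi^n$ and replace $f$ by $g^n-f$. The integral becomes
$\psi^n_{0,t}-\int_0^tf(B_r+\psi^n_r)\,dr$, and the supremum is then a fixed
nonnegative continuous functional of $(\psi^n,B)$. In the limit,
\begin{equation}\label{eq:identify}
\EE\sup_{t\le T}\Big|\psi_{0,t}-\int_0^tf(B_r+\psi_r)\,dr\Big|
\le C|b-f|_\gamma .
\end{equation}
Choosing $f=b^n$ shows that $X=B+\psi$ is a weak solution, with
$K_t=\psi_{0,t}$.

\emph{Step 2: almost sure convergence.}
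Apply \eqref{eq:krylov1} to $\cos(\xi\,\cdot)$ and $\sin(\xi\,\cdot)$, whose
norms $|\cdot|_\gamma$ are $O(\langle\xi\rangle^\gamma)$. Since
$\gamma-\beta'<-1$, the random variable
\[
\Xi=\int_\R\langle\xi\rangle^{-\beta'}
\sup_{t\le T}\Big|\int_0^te^{i\xi X_r}\,dr\Big|\,d\xi
\]
has finite mean. By \eqref{eq:identify}, along some deterministic subsequence,
$\int_0^\cdot g^n(X_r)\,dr\to K$ uniformly almost surely. Fix $\omega$ for which
this convergence holds and $\Xi<\infty$. Take $\chi\in\mathcal C_c^\infty(\R)$
equal to $1$ on the range of $X(\omega)$. For smooth bounded
$f\in\Bes^{\beta'}_p$, Fourier inversion of $\chi f$ and
Lemma~\ref{lem:fourier} give
\[
\sup_{t\le T}\Big|\int_0^tf(X_r)\,dr\Big|
\le C_\chi\,\Xi\,\|f\|_{\Bes^{\beta'}_p}.
\]
Let $(b^j)$ be any approximating sequence. Take $f=b^j-g^n$ and let
$n\to\infty$ along the subsequence. We obtain
$\sup_t|\int_0^tb^j(X_r)\,dr-K_t|\le C_\chi\Xi\|b^j-b\|_{\Bes^{\beta'}_p}$,
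which tends to $0$.
\end{proof}

\section{Regularity of solutions}\label{sec:reg}

In this section and the next, $H<\frac12$ and the drifts may have any sign. We
set
\[
\gamma=1-\frac1{2H},\qquad \kappa=1+H\gamma=\frac12+H,
\]
and we fix $\eta$, $\gamma'$ and $\delta$ such that
\begin{equation}\label{eq:param}
\frac1{2\kappa}<\eta<1,\qquad \eta-\frac1{2H}<\gamma'<\gamma,\qquad
\eta(\kappa-\delta)=\frac12+2\delta .
\end{equation}
Since $\frac12<\eta\kappa<1$, we have $0<\delta<\frac14$.

For bounded continuous $f$, let $A^f_{s,t}(x)=\int_s^tf(B_r+x)\,dr$. If $g$ is
also bounded and continuous, $m\ge2$, and $x,y$ are $\mathcal F_s$-measurable,
then
\begin{align}
\|A^f_{s,t}(x)\|_{m|s}&\le C|f|_\gamma(t-s)^\kappa,\label{eq:A1}\\
\|A^f_{s,t}(x)-A^g_{s,t}(y)\|_{m|s}
&\le C\big(|f|_{\gamma'}|x-y|^\eta+|f-g|_{\gamma'}\big)(t-s)^{1/2}.
\label{eq:A2}
\end{align}
Indeed, for deterministic $x,y$, both bounds follow from Lemma~\ref{lem:main}
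with $\psi=0$ and from \eqref{eq:translate}. For \eqref{eq:A2}, the lemma is
applied to $f(\cdot+x)-g(\cdot+y)$ with the exponent
$\gamma'-\eta>-\frac1{2H}$. Because the bounds are conditional on
$\mathcal F_s$, they extend to countably valued $x,y$, and then to all $x,y$ by
bounded convergence.

\begin{lemma}\label{lem:freeze}
Let $f$ be bounded and continuous, $\psi$ continuous and adapted, and $m\ge2$.
Then
\[
\Big\|\int_s^tf(B_r+\psi_r)\,dr-A^f_{s,t}(\psi_s)\Big\|_m
\le C|f|_{\gamma'}\,[\psi]_{\kappa,\eta m}^\eta\,(t-s)^{1+2\delta}.
\]
\end{lemma}

\begin{proof}
Cut $[s,t]$ into $2^j$ intervals $[u,v]$ of length $h_j=2^{-j}(t-s)$, and let
$S_j$ be the sum of the corresponding terms $A^f_{u,v}(\psi_u)$. Then
$S_0=A^f_{s,t}(\psi_s)$, and $S_j\to\int_s^tf(B_r+\psi_r)\,dr$ in $L^m$ by
bounded convergence. If $w$ is the midpoint of $[u,v]$, this interval
contributes $A^f_{w,v}(\psi_w)-A^f_{w,v}(\psi_u)$ to $S_{j+1}-S_j$. By
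\eqref{eq:A2}, the $L^m$ norm of this contribution is at most
$C|f|_{\gamma'}\|\psi_{u,w}\|_{\eta m}^\eta h_j^{1/2}$. Therefore
\[
\|S_{j+1}-S_j\|_m
\le C|f|_{\gamma'}[\psi]_{\kappa,\eta m}^\eta\,2^jh_j^{1/2+\eta\kappa}.
\]
It remains to sum over $j$, using $\frac12+\eta\kappa>1+2\delta$.
\end{proof}

The right-hand side in Lemma~\ref{lem:freeze} is sublinear in $\psi$, and it
involves a lower moment than the left-hand side. These two features give all
the \emph{a priori} estimates.

\begin{lemma}\label{lem:apriori}
Let $|f|_\gamma\le M$ and let $\psi$ be an $f$-solution with
$[\psi]_{\kappa,2}<\infty$. For every $m\ge2$ and every bounded continuous $g$,
\begin{align}
[\psi]_{\kappa,m}&\le C,\label{eq:moments}\\
\|\psi_{s,t}-A^g_{s,t}(\psi_s)\|_m
&\le C(t-s)^{1+2\delta}+C|f-g|_{\gamma'}(t-s)^{1/2},\label{eq:onestep}\\
\EE\sup_{t\le T}\Big|\int_0^tg(B_r+\psi_r)\,dr\Big|&\le C|g|_{\gamma'}.
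\label{eq:krylov2}
\end{align}
The constant $C$ depends neither on $g$ nor on $[\psi]_{\kappa,2}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:freeze} and \eqref{eq:A1} to $G_{1/n}f$, and let
$n\to\infty$. Fatou's lemma gives
\[
[\psi]_{\kappa,m}\le C\big(1+[\psi]_{\kappa,\eta m}^\eta\big).
\]
Taking $m=2/\eta,\,2/\eta^2,\dots$ in turn shows that $[\psi]_{\kappa,m}$ is
finite for every $m$. Then
$[\psi]_{\kappa,m}\le C(1+[\psi]_{\kappa,m}^\eta)$, which implies
\eqref{eq:moments} since $\eta<1$.

Next, apply Lemma~\ref{lem:freeze} to $G_{1/n}f$, and \eqref{eq:A2} to the pair
$(G_{1/n}f,g)$ with $x=y=\psi_s$. Letting $n\to\infty$ gives
\eqref{eq:onestep}.

Finally, Lemma~\ref{lem:freeze} for $g$ and \eqref{eq:A2} for the pair $(g,0)$,
again with $x=y=\psi_s$, give
$\|\int_s^tg(B_r+\psi_r)\,dr\|_4\le C|g|_{\gamma'}(t-s)^{1/2}$. Now
\eqref{eq:krylov2} follows from \eqref{eq:kolm}.
\end{proof}

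In particular the lemma applies to the classical solutions $\psi^f$, since
$|\psi^f_{s,t}|\le\|f\|_\infty(t-s)$.

\section{Uniqueness and existence of strong solutions}\label{sec:strong}

\subsection{Stability}

\begin{proposition}\label{prop:stab}
Let $|f|_\gamma,|g|_\gamma\le M$, with $g$ smooth and bounded. Assume that
$|f-g|_{\gamma'}\le1/N$ for an integer $N\ge1$. Then every $f$-solution $\psi$
with $[\psi]_{\kappa,2}<\infty$ satisfies
\[
\EE\sup_{t\le T}|\psi_t-\psi^g_t|\le CN^{-\delta H/2}.
\]
\end{proposition}

\begin{proof}
Let $\tau=T/N$, $t_i=i\tau$ and $\eps=N^{-\delta}$. The barriers are
$\psi^\pm=\psi^{g\pm\eps}$. By comparison for scalar ODEs,
$\psi^-\le\psi^g\le\psi^+$. As $|g\pm\eps|_\gamma\le M+|1|_\gamma$,
Lemma~\ref{lem:apriori} applies to $\psi$, $\psi^g$ and $\psi^\pm$ with
constants independent of $N$.

\emph{Step 1: the barriers trap $\psi$.} We claim that
\begin{equation}\label{eq:trap}
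\PP\big(\psi^-_{t_i}\le\psi_{t_i}\le\psi^+_{t_i}\text{ for all }i\le N\big)
\ge1-C/N .
\end{equation}
Let $D=\psi-\psi^+$, $m=2/\delta$ and $[s,t]=[t_i,t_{i+1}]$. Since
$A^{g+\eps}_{s,t}=A^g_{s,t}+\eps\tau$, we have
\[
D_{s,t}+\eps\tau=\big(\psi_{s,t}-A^g_{s,t}(\psi_s)\big)
-\big(\psi^+_{s,t}-A^{g+\eps}_{s,t}(\psi^+_s)\big)
+\big(A^g_{s,t}(\psi_s)-A^g_{s,t}(\psi^+_s)\big).
\]
Consider the event $\Lambda=\{|D_s|\le\tau^{\kappa-\delta}\}\in\mathcal F_s$. We
bound the first two terms by \eqref{eq:onestep} and the third by
\eqref{eq:A2}. In view of \eqref{eq:param} and $\delta<\frac14$,
\[
\|\mathbf 1_\Lambda(D_{s,t}+\eps\tau)\|_m
\le C\big(\tau^{1+2\delta}+N^{-1}\tau^{1/2}
+\tau^{1/2+\eta(\kappa-\delta)}\big)\le C\tau^{1+2\delta}.
\]
Also $\|D_{s,t}\|_m\le C\tau^\kappa$, by \eqref{eq:moments}.

Suppose that $D_s\le0<D_t$. Then $D_{s,t}>|D_s|$. Outside $\Lambda$ this forces
$D_{s,t}>\tau^{\kappa-\delta}$, and on $\Lambda$ it forces
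$D_{s,t}+\eps\tau>\eps\tau$. By Markov's inequality,
\[
\PP(D_s\le0<D_t)\le C\tau^{m\delta}+C\big(\tau^{2\delta}/\eps\big)^m
\le CN^{-2}.
\]
Since $D_0=0$, summing over the $N$ steps gives $\PP(\max_iD_{t_i}>0)\le C/N$.
The same argument applies to $D=\psi^--\psi$, and \eqref{eq:trap} follows.

\emph{Step 2: the barriers are close.} Fix $t$. For $w\in\mathcal C([0,T])$, let
$x$ be the solution of $x=X_0+\int_0^\cdot g(x_r)\,dr+w$, and set
$F(w)=\int_0^tg(x_r)\,dr$. This functional is bounded and continuous. With
$\iota(r)=r$, we have
\[
\psi^\pm_t=X_0\pm\eps t+F(B\pm\eps\iota),\qquad F(B)=\psi^g_{0,t}.
\]
By \eqref{eq:moments}, $\|F(B)\|_2\le C$. The Cameron--Martin bound
\eqref{eq:CM} therefore gives
\begin{equation}\label{eq:gap}
\EE[\psi^+_t-\psi^-_t]\le C\eps .
\end{equation}

\emph{Step 3: conclusion.} Let $Z=\psi-\psi^g$, so that $Z_0=0$ and
$[Z]_{\kappa,2}\le C$. On the event in \eqref{eq:trap},
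$|Z_{t_i}|\le\psi^+_{t_i}-\psi^-_{t_i}$. Using \eqref{eq:gap} on this event and
the Cauchy--Schwarz inequality on its complement, we get
$\EE|Z_{t_i}|\le C\eps+CN^{-1/2}$. Passing from a grid point to an arbitrary
time costs at most $C\tau^\kappa$. Hence $\EE|Z_t|\le CN^{-\delta}$ for all $t$.

To bring the supremum inside the expectation, cut $[0,T]$ into
$J=\lceil N^{\delta/2}\rceil$ equal intervals. By \eqref{eq:kolm}, the
oscillation of $Z$ on each of them has $L^2$ norm at most $CJ^{-\kappa}$. The
largest of these oscillations thus has $L^2$ norm at most
$CJ^{1/2-\kappa}=CJ^{-H}$. Consequently
\[
\EE\sup_{t\le T}|Z_t|\le CJN^{-\delta}+CJ^{-H}\le CN^{-\delta H/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}

Let $(b^n)$ be any approximating sequence and $\psi^n=\psi^{b^n}=X^n-B$. By
\eqref{eq:embed}, the norms $|b|_\gamma$ and $|b^n|_\gamma$ are bounded by some
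$M$, and $|b^n-b|_{\gamma'}\to0$.

(a) By Proposition~\ref{prop:stab}, $(\psi^n)$ is a Cauchy sequence in
$L^1(\Omega;\mathcal C([0,T]))$. Its limit $\psi$ is $\FF^B$-adapted. By
\eqref{eq:moments} and Fatou's lemma, $[\psi]_{\kappa,m}<\infty$ for all $m$.
For bounded continuous $f$, apply \eqref{eq:krylov2} to $\psi^n$ and
$g=b^n-f$. Letting $n\to\infty$ gives
\[
\EE\sup_{t\le T}\Big|\psi_{0,t}-\int_0^tf(B_r+\psi_r)\,dr\Big|
\le C|b-f|_{\gamma'}.
\]
So $X=B+\psi$ satisfies \eqref{eq:def} for every approximating sequence, and it
is a strong solution.

(b) and (c) Let $Y$ be a weak solution, on any filtered space, with
$[Y-B]_{\kappa,2}<\infty$. Proposition~\ref{prop:stab} with $f=b$ and $g=b^n$
gives $\EE\sup_t|Y_t-X^n_t|\to0$. The choice $Y=X$ proves (c). Since $X^n$ is
determined by $B$ and $X_0$, this also proves (b).

(d) If $b$ is a nonnegative measure, Lemma~\ref{lem:measure} shows that every
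weak solution $Y$ satisfies $[Y-B]_{\kappa,2}<\infty$. Hence (b) applies. \qed

\appendix

\section{Elementary facts on Besov spaces}\label{app:besov}

Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks, so that
$\|f\|_{\Bes^\beta_p}=\sup_j2^{j\beta}\|\Delta_jf\|_{L^p}$. We use the
following standard facts, see \cite[Chapter 2]{BCD}. The operator $G_v$ does not
increase Besov norms. For $f\in\Bes^\beta_p$, the function $G_vf$ is bounded
together with all its derivatives, and $G_vf\to f$ in $\Bes^{\beta'}_p$ as
$v\to0$, for all $\beta'<\beta$. The norms are translation invariant, and
\begin{align}
|f|_\gamma&\le C\|f\|_{\Bes^\beta_p}
&&\text{if }\gamma\le\beta-\tfrac1p,\label{eq:embed}\\
|f(\cdot+x)-f(\cdot+y)|_{\gamma-\eta}&\le C|f|_\gamma|x-y|^\eta
&&\text{if }0\le\eta\le1,\label{eq:translate}\\
\|G_vf\|_\infty+v^{1/2}\|(G_vf)'\|_\infty&\le C|f|_\gamma v^{\gamma/2}
&&\text{if }\gamma<0,\ 0<v\le T^{2H}.\label{eq:heat}
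\end{align}
These three bounds follow block by block from Bernstein's inequalities and from
the decay $\|G_v\Delta_jf\|_\infty\le Ce^{-cv4^j}\|\Delta_jf\|_\infty$ for
$j\ge0$ \cite[Lemmas 2.1 and 2.4]{BCD}.

The next lemma is only needed for the almost sure convergence in
Theorem~\ref{thm:weak}.

\begin{lemma}\label{lem:fourier}
Let $\chi\in\mathcal C^\infty_c(\R)$, $\beta\in\R$ and $p\in[1,\infty]$. Then
$|\widehat{\chi f}(\xi)|\le C_\chi\langle\xi\rangle^{-\beta}\|f\|_{\Bes^\beta_p}$
for all $f\in\Bes^\beta_p$ and $\xi\in\R$.
\end{lemma}

\begin{proof}
Assume $\|f\|_{\Bes^\beta_p}=1$ and write
$\widehat{\chi f}(\xi)=\sum_j\int\chi(x)e^{-i\xi x}\Delta_jf(x)\,dx$. Let $d_j$
be the distance from $\xi$ to the frequency support of $\Delta_j$, and fix
$L>2|\beta|$. If $d_j\ge1$, a smooth cut-off removes from $\chi$ its frequencies
below $d_j/2$ without changing the $j$th integral. What remains of $\chi$ has
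norm $O(d_j^{-L})$ in $L^1\cap L^\infty$, because $\widehat\chi$ is a Schwartz
function. By H\"older's inequality, the $j$th term is in all cases at most
$C_\chi(1+d_j)^{-L}2^{-j\beta}$.

There are boundedly many $j$ with $2^j\asymp\langle\xi\rangle$, and they
contribute $O(\langle\xi\rangle^{-\beta})$. For the other $j$ we have
$1+d_j\ge c(2^j+\langle\xi\rangle)$, so together they contribute
$O(\langle\xi\rangle^{-L/2})$.
\end{proof}

\section{Properties of the fBm}\label{app:fbm}

For $H=\frac12$, the kernel in \eqref{eq:volterra} is $k\equiv1$. For
$H<\frac12$ and $0<u<t$, it is given by \cite[Section 5.1.3]{Nua}
\[
k(t,u)=c_H\Big[\Big(\frac ut\Big)^{\frac12-H}(t-u)^{H-\frac12}
+\big(\tfrac12-H\big)u^{\frac12-H}
\int_u^tz^{H-\frac32}(z-u)^{H-\frac12}\,dz\Big],\qquad c_H>0.
\]

\begin{lemma}
Let $H\le\frac12$. For $0<u<t$,
\begin{equation}\label{eq:kernel}
c(t-u)^{H-\frac12}\le k(t,u)\le C\big((t-u)^{H-\frac12}+u^{H-\frac12}\big).
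\end{equation}
Moreover, let $\iota(r)=r$. For every bounded measurable
$F:\mathcal C([0,T])\to\R$ and $|\eps|\le1$,
\begin{equation}\label{eq:CM}
|\EE F(B+\eps\iota)-\EE F(B)|\le C|\eps|\,\|F(B)\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:kernel} we may assume $H<\frac12$. Since
$(z-u)^{H-1/2}\ge(t-u)^{H-1/2}$, the second term in the bracket is at least
$(1-(u/t)^{1/2-H})(t-u)^{H-1/2}$. This gives the lower bound. Substituting
$z=uy$, the same term is at most
$u^{H-1/2}\int_1^\infty y^{H-3/2}(y-1)^{H-1/2}\,dy$. This integral is finite,
which gives the upper bound.

The kernel is positive and homogeneous of degree $H-\frac12$. Hence
$\int_0^tk(t,u)u^{1/2-H}\,du=\lambda t$ for some $\lambda\in(0,\infty)$. The
Gaussian variable $\zeta=\lambda^{-1}\int_0^Tu^{1/2-H}\,dW_u$ therefore
satisfies $\EE[\zeta B_t]=t$, and the Cameron--Martin formula reads
\[
\EE F(B+\eps\iota)=\EE[F(B)\,\mathcal E],\qquad
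\mathcal E=\exp\big(\eps\zeta-\tfrac12\eps^2\EE\zeta^2\big).
\]
As $\|\mathcal E-1\|_2^2=\exp(\eps^2\EE\zeta^2)-1\le C\eps^2$, the
Cauchy--Schwarz inequality gives \eqref{eq:CM}.
\end{proof}

\end{document}
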